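\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fe}{\mathfrak{e}_6}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
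\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{Torelli Theorems for the Exceptional Occult Period Maps of Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclic \'etale covers of the Fano surface of a cubic threefold carry Hodge structures with monodromy of type $E_6$. For covers of sufficiently large degree, we prove that these Hodge structures determine a very general cubic threefold together with the cover, even with rational coefficients and without polarization. Each period map is generically a Legendrian immersion into the $21$-dimensional contact variety of $E_6$. More precisely, every isomorphism between germs of these variations, at arbitrary smooth cubics, comes from a unique isomorphism of cubics. In contrast with the occult period maps to ball quotients, these maps do not identify the orbifold structures.
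\end{abstract}

\maketitle

\section{Introduction}

An occult period map, in the terminology of Kudla and Rapoport \cite{KR}, assigns to a variety the Hodge structure of an auxiliary variety built from it. Three questions arise for any such map: how large its image is, whether it remembers the original variety, and whether it remembers the automorphisms. We study these questions for an infinite series of occult period maps whose target belongs to an exceptional group.

\subsection{Period Maps of Cubic Threefolds}
Let $X\subset\PP^4$ be a smooth complex cubic threefold. Its moduli space has dimension $10$. We recall three constructions.

\textbf{(Type $C_5$)} By Clemens and Griffiths \cite{ClG}, the intermediate Jacobian determines $X$. A very general $X$ is even determined by the isogeny class of its intermediate Jacobian, see \cite[Theorem 4.1]{Vo2}.

\textbf{(Type $A_{10}$)} The triple cover of $\PP^4$ branched along $X$ leads to an open embedding of the moduli space in a ball quotient \cite{ACT,LS}. Zheng \cite{Zh} proved that this embedding respects the orbifold structures, as conjectured in \cite{KR}.

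\textbf{(Type $E_6$)} Let $F$ be the Fano surface of lines on $X$, and let $\chi\colon H_1(F,\ZZ)\to\CC^*$ be a character of finite order $n>1$. Put
\[
V_\chi=H^2(F,\chi).
\]
This is an eigenspace in the cohomology of a cyclic \'etale cover of $F$. It has dimension $27$ and Hodge numbers $(6,15,6)$. Kr\"amer \cite{Kr} found $E_6$ as the Tannaka group of $F$. Recently Kr\"amer, Litt and Maculan \cite{KLM} proved that infinitely many of the local systems $V_\chi$ have algebraic monodromy group $E_6$.

This paper concerns the third construction. Let $(B,0)$ be the base of the universal deformation of $X$. The character $\chi$ extends over $B$, and the Hodge filtrations $\Fil_b$ on the fixed vector space $V_\chi$ define a period map on $B$. A \emph{local Hodge isomorphism} from $(X,\chi)$ to another pair $(X',\chi')$ consists of a biholomorphic germ $\varphi\colon(B,0)\to(B',0)$ and a $\CC$-linear isomorphism $u\colon V_\chi\to V_{\chi'}$ such that $u(\Fil_b)=\Fil_{\varphi(b)}$ for all $b$.

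Regarding $\chi$ as a local system of $\QQ(\zeta_n)$-vector spaces, we also obtain a rational Hodge structure $H(X,\chi)$ with an action of $\QQ(\zeta_n)$. It satisfies $H(X,\chi)\otimes_{\QQ(\zeta_n)}\CC=V_\chi$.

\begin{thm}[Main Theorem]\label{thm:main}
There is an integer $n_0$ such that the following hold for all smooth cubic threefolds $X,X'$ and all characters $\chi,\chi'$ of finite order at least $n_0$.
\begin{enumerate}[(i)]
\item The period map of $(X,\chi)$ takes values in the adjoint variety of $E_6$, a contact manifold of dimension $21$. It is generically a Legendrian immersion.
\item For every local Hodge isomorphism $(\varphi,u)$ from $(X,\chi)$ to $(X',\chi')$, there is a unique isomorphism $\alpha\colon X\to X'$ inducing $\varphi$. It takes $\chi$ to $\chi'$, and it induces $u$ up to a scalar.
\item Suppose that $X$ is very general and that $\chi$ and $\chi'$ both have order $n$. If there is a $\QQ(\zeta_n)$-linear isomorphism of Hodge structures $H(X,\chi)\cong H(X',\chi')$, then $(X,\chi)\cong(X',\chi')$.
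\end{enumerate}
\end{thm}

Part (i) says that the image is as large as Griffiths transversality allows. It plays the role of the equality of dimensions in the ball quotient case. Taking coefficients in $\ZZ[\zeta_n]$ gives a polarized lattice in $H(X,\chi)$, and we obtain a generic Torelli theorem in the usual sense.

\begin{cor}\label{cor:birational}
For each $n\ge n_0$ there is a dense Zariski open set of cubic threefolds $X$ with the following property. If $X'$ is any smooth cubic threefold, $\chi$ and $\chi'$ have order $n$, and the polarized Hodge $\ZZ[\zeta_n]$-lattices of $(X,\chi)$ and $(X',\chi')$ are isomorphic, then $(X,\chi)\cong(X',\chi')$.
\end{cor}

By part (ii), the germ of the period map remembers the automorphism group of every pair $(X,\chi)$ with $\chi$ of order at least $n_0$. A single Hodge structure does not, so the direct analogue of the main theorem of \cite{Zh} is false.

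\begin{prop}\label{prop:eckardt}
For every $n>1$ there is a pair $(X,\chi)$, with $\chi$ of order $n$, which has an involution acting trivially on $H(X,\chi)$. The period map is not an immersion at this pair.
\end{prop}

Our results have two limitations. The proof gives no explicit value of $n_0$, and we do not prove that the period map is injective at every point.

\subsection{Structure of the Proof}
Generic Torelli theorems for hypersurfaces are proved by reconstructing a Jacobian ring from derivatives of the period map \cite{CaG,Do,Vo1}. We know no such reconstruction for $V_\chi$. Instead we treat all characters at once.

The pairs consisting of a cubic threefold and a flat line bundle on its Fano surface form an algebraic variety $\cP$ of dimension $20$. It carries an algebraic foliation, whose leaves are obtained by moving the cubic and keeping the character fixed. Each leaf has a period map, and we write $x\sim y$ if the germs of these maps at $x$ and $y$ are isomorphic. The main step is the following.

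\begin{prop}\label{prop:etale}
There are a dense Zariski open subset $U\subset\cP$ and an \'etale morphism $q\colon U\to Q$ whose fibers are the $\sim$-classes in $U$. The foliation on $U$ is the pullback of a foliation on $Q$.
\end{prop}

It follows that a local Hodge isomorphism between two leaves also identifies their normal bundles as flat bundles. The normal bundle of a leaf is the local system $H^1(F,\CC)\cong H^3(X,\CC)$. In this way the variation of type $E_6$ determines the variation of type $C_5$, which determines the cubic.

Section \ref{sec:infinitesimal} contains two infinitesimal statements. The first uses the derivative complex of Green and Lazarsfeld \cite{GL}. The second recovers the character once the cubic and its deformation space are given, and adapts an idea of Landesman and Litt for curves \cite{LL}. We regard both as preliminaries and claim no priority for them. Section \ref{sec:flat} introduces $\cP$ and derives what we need from \cite{KLM}. We prove Proposition \ref{prop:etale} in Section \ref{sec:germs}; for earlier use of the algebraicity of jets of period maps, see Urbanik \cite{Ur}. In Section \ref{sec:torelli} we prove Theorem \ref{thm:main}, passing from (ii) to (iii) as in \cite{CDT,Vo1}. Section \ref{sec:orbifold} contains the proof of Proposition \ref{prop:eckardt}.

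\section{Twisted Cohomology of the Fano Surface}\label{sec:infinitesimal}

We begin with results of \cite{ClG}. The surface $F$ is smooth, its canonical bundle $K$ is ample, and
\[
K^2=45,\qquad \chi(\OO_F)=6,\qquad e(F)=27.
\]
There is an isomorphism $H^1(F,\ZZ)\cong H^3(X,\ZZ)(1)$, compatible with deformations. The Albanese map is an immersion, and the class of $F$ in its Albanese variety is $\Theta^3/3!$. Cup product gives $\Lambda^2H^1(F,\CC)\cong H^2(F,\CC)$. If $\omega$ denotes the principal polarization on $H^1(F)$, the formula for the class of $F$ gives
\begin{equation}\label{eq:pfaffian}
\int_F a\wedge b\wedge c\wedge e=\omega(a,b)\omega(c,e)-\omega(a,c)\omega(b,e)+\omega(a,e)\omega(b,c).
\end{equation}

By Collino \cite{Co}, $\pi_1(F)$ is a central extension of $H_1(F,\ZZ)\cong\ZZ^{10}$ by $\ZZ/2$. Hence $H^1(F,\chi)=0$ for every nontrivial character $\chi$, and by duality $H^i(F,\chi)=0$ for $i\neq2$. Every $L\in\Pic^0(F)$ comes from a unique unitary character. For $L\neq\OO_F$, Hodge theory and Riemann--Roch therefore show that $H^q(\Omega^p\otimes L)$ vanishes for $p+q\neq2$, and has dimension $6,15,6$ for $(p,q)=(2,0),(1,1),(0,2)$.

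Let $f$ be an equation of $X$, with Jacobian ideal $J$ and Jacobian ring $R$. Let $T$ be the tangent space to the deformation space of $X$. Put $W=H^{1,0}(F)$, and identify $H^{0,1}(F)$ with $W^*$ by means of $\omega$. A vector $v\in T$ has a Kodaira--Spencer class $\kappa(v)\in H^1(T_F)$, which induces a symmetric map $Q_v\colon W\to W^*$. By \cite{CaG} we may identify $W=R_1$ and $T=R_3$, so that $Q_v(a,b)=vab\in R_5\cong\CC$. Macaulay duality shows that $v\mapsto Q_v$ is an isomorphism
\begin{equation}\label{eq:apolar}
T\;\cong\;J_2^{\perp}\subset\Sym^2W^*.
\end{equation}

For $L\in\Pic^0(F)$, cup product with $\kappa(v)$ gives the Higgs field
\[
\theta_{L,v}\colon H^q(\Omega^p\otimes L)\longrightarrow H^{q+1}(\Omega^{p-1}\otimes L).
\]

\begin{prop}\label{prop:local}
For every $X$ and general $L\in\Pic^0(F)$, the linear system $|K\otimes L|$ has no base points, and the map
\[
T\longrightarrow\Hom\bigl(H^0(K\otimes L),H^1(\Omega^1\otimes L)\bigr),\qquad v\longmapsto\theta_{L,v},
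\]
is injective.
\end{prop}

\begin{proof}
Both conditions are open on $\Pic^0(F)\setminus\{\OO_F\}$. Choose a general $\xi\in W^*=H^1(\OO_F)$ and a smooth curve germ $L_t$ in $\Pic^0(F)$ with $L_0=\OO_F$ and tangent vector $\xi$. It suffices to verify the conditions at the generic point of this curve. Let $A$ be its local ring and $W_\xi=\ker\xi\subset W$.

Represent $R\Gamma(F,\Omega^p\otimes L_t)$ by a minimal complex of free $A$-modules. Its terms are $H^{p,q}(F)\otimes A$. Its differential has the form $td$, where $d^2=0$ and $d$ reduces modulo $t$ to cup product with $\xi$ \cite{GL}. Let $C_p$ be the complex with the same terms and differential $d$. We compute its reduction modulo $t$ using \eqref{eq:pfaffian}.

For $p=2$ the terms have dimensions $10,5,1$. The first map is contraction with $\xi$ on $\Lambda^2W$, and the second is onto by Poincar\'e duality. So the only cohomology is $\Lambda^2W_\xi$, in degree $0$.

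For $p=1$ the reduction is
\[
W\longrightarrow\End(W)\longrightarrow W^*,\qquad a\longmapsto a\otimes\xi,\quad \beta\longmapsto\xi\circ\beta-\tr(\beta)\,\xi.
\]
The first map is injective and the second is surjective. Restriction to $W_\xi$ identifies the cohomology in degree $1$ with $\mathfrak{sl}(W_\xi)$.

In both cases the cohomology modulo $t$ lies in a single degree. Hence $H^0(C_2)$ and $H^1(C_1)$ are free, with reductions $\Lambda^2W_\xi$ and $\mathfrak{sl}(W_\xi)$. After inverting $t$ they become $H^0(K\otimes L_t)$ and $H^1(\Omega^1\otimes L_t)$.

The projectivized tangent planes of $F$ sweep out a subset of dimension at most $3$ in $\PP(W^*)$. As $\xi$ is general, $W_\xi$ generates $\Omega^1_F$, so $\Lambda^2W_\xi$ generates $K$. These sections extend to $K\otimes L_t$, which proves the first assertion.

Suppose that the second assertion fails. Then some $v(t)\in T\otimes A$ with $v=v(0)\neq0$ induces the zero map after inverting $t$. Cup product with $\kappa(v(t))$ is represented by a chain map of the minimal complexes, and this is also a chain map $C_2\to C_1[1]$. By freeness it induces zero on $H^0(C_2)$, hence also modulo $t$. The induced map modulo $t$ is, up to sign,
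\[
\Lambda^2W_\xi\longrightarrow\mathfrak{sl}(W_\xi),\qquad a\wedge b\longmapsto\bigl(c\mapsto Q_v(b,c)\,a-Q_v(a,c)\,b\bigr).
\]
Thus $Q_v$ vanishes on $W_\xi\times W_\xi$, and $Q_v=\xi\eta$ for some $\eta\neq0$. By \eqref{eq:apolar} we get $\partial_\xi\partial_\eta f=0$, so the Hessian determinant of $f$ vanishes at $\xi$. But the Hessian of a smooth cubic is a nonzero polynomial and $\xi$ is general, a contradiction.
\end{proof}

Serre duality and the classes $\kappa(v)\wedge\kappa(v')\in H^2(K^{-1})$ define a linear map
\[
\mu\colon H^0(K^{\otimes2})\longrightarrow\Sym^2T^*.
\]
For $s\in H^0(K\otimes L)$ and $s'\in H^0(K\otimes L^{-1})=H^2(L)^*$ we have, up to a universal nonzero constant,
\begin{equation}\label{eq:yukawa}
\langle\theta_{L,v}\theta_{L,v'}s,\,s'\rangle=\mu(ss')(v,v').
\end{equation}

\begin{lem}\label{lem:mu}
For general $X$, the kernel of $\mu$ has dimension at most $1$.
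\end{lem}

\begin{proof}
We have $h^0(K^{\otimes2})=6+45=51$. By semicontinuity it suffices to show that $\mu$ has rank at least $50$ for the Fermat cubic. Apply \eqref{eq:yukawa} with $L=\OO_F$. By \eqref{eq:pfaffian}, the composition $\Sym^2\Lambda^2W\to H^0(K^{\otimes2})\to\Sym^2T^*$ is dual, up to a nonzero constant, to the restriction to $\Sym^2T$ of the natural map
\[
\Sym^2(\Sym^2W^*)\longrightarrow\Sym^2(\Lambda^2W^*).
\]
The kernel of this map is the space $\Sym^4W^*$ of totally symmetric tensors.

For the Fermat cubic, \eqref{eq:apolar} says that $T$ is spanned by the $y_iy_j$ with $i\neq j$, where $y_0,\dots,y_4$ is the dual basis of $W^*$. A quartic lies in $\Sym^2T$ only if its second partial derivatives lie in $T$, that is, only if all its monomials are squarefree. These quartics form a space of dimension $5$. The rank is therefore at least $55-5=50$.
\end{proof}

\begin{prop}\label{prop:character}
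Assume that $\dim\ker\mu\le1$. Let $L,L'\in\Pic^0(F)$ be nontrivial, with $|K\otimes L|$ and $|K\otimes L'|$ free of base points. Suppose that a graded isomorphism
\[
\bigoplus_{p+q=2}H^q(\Omega^p\otimes L)\cong\bigoplus_{p+q=2}H^q(\Omega^p\otimes L')
\]
takes $\theta_{L,v}$ to $\theta_{L',v}$ for every $v\in T$. Then $L\cong L'$.
\end{prop}

\begin{proof}
By \eqref{eq:yukawa} there are isomorphisms
\[
a\colon H^0(K\otimes L)\to H^0(K\otimes L'),\qquad b\colon H^0(K\otimes L^{-1})\to H^0(K\otimes L'^{-1})
\]
such that $a(s)b(s')-ss'\in\ker\mu$ for all $s,s'$. Fix nonzero sections $s_1,s_2$ of $K\otimes L$. The equations $a(s_i)b(s')=s_is'$, for $i=1,2$, impose at most two linear conditions on $s'$. Since $s'$ ranges over a space of dimension $6$, they have a nonzero solution. Dividing, we find $a(s_1)/a(s_2)=s_1/s_2$. So the two linear systems define the same morphism $F\to\PP^5$, and $K\otimes L\cong K\otimes L'$.
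\end{proof}

\section{The Space of Flat Line Bundles}\label{sec:flat}

\subsection{The Isomonodromy Foliation}
Let $M^\circ$ be the fine moduli space of smooth cubic threefolds without nontrivial automorphisms. Choose a smooth connected affine variety $S$, \'etale over $M^\circ$, over which the family of Fano surfaces has a section. We normalize all rank one local systems on the fibers along this section. Fix a base point of $S$, with Fano surface $F$, and put
\[
\TT=\Hom(H_1(F,\ZZ),\CC^*).
\]
Let $\HH$ be the local system on $S$ with fiber $H^1(F,\CC)$. By Beauville \cite{Be}, its monodromy group $\Gamma$ has finite index in $\Sp_{10}(\ZZ)$. In particular, $\HH$ remains irreducible on every smooth connected variety dominating $S$.

Let $\cP\to S$ be the relative moduli space of line bundles with integrable connection on the Fano surfaces. It is the universal vector extension of the relative $\Pic^0$, and is smooth and irreducible of dimension $20$. Analytically, $\cP$ is a flat bundle over $S$ with fiber $\TT$. Its flat local sections define a foliation $\cF$ of rank $10$. The normal bundle of a leaf, with its Bott connection, is the pullback of $\HH$, because $H^1(F,\CC)$ is the Lie algebra of $\TT$.

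On the open subset of $\cP$ where the underlying line bundle $L$ is nontrivial, twisted de Rham cohomology is an algebraic vector bundle $\cV$ of rank $27$. It has a Hodge filtration with graded pieces $H^q(\Omega^p\otimes L)$. It also has a Gauss--Manin connection along the leaves, which induces $\theta_L$ on the graded pieces. Both $\cF$ and this connection are algebraic. This is the standard consequence of the interpretation of integrable connections as crystals, see \cite{MM} and \cite[Section 8]{Si}.

The points of order $n$ in the fibers form a finite \'etale cover of $S$. Its connected components are leaves of $\cF$, which we call \emph{torsion leaves}. On the torsion leaf through $\chi\neq1$, the bundle $\cV$ is the polarizable complex variation of Hodge structure with fiber $V_\chi$.

\begin{lem}\label{lem:dense}
A proper Zariski closed subset of $\cP$ contains only finitely many torsion leaves. An infinite $\Gamma$-invariant set of torsion points of $\TT$ is Zariski dense in $\TT$.
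\end{lem}

\begin{proof}
The Zariski closure of infinitely many torsion leaves has an irreducible component $Y$ of dimension greater than $10$. The torsion leaves contained in $Y$ are dense in $Y$. Hence $\cF$ is tangent to $Y$, and $Y$ is a union of leaves. Choose a torsion leaf $\Lambda\subset Y$ through a smooth point of $Y$. The tangent spaces to the fibers of $Y\to S$ form a nonzero local subsystem of $\HH|_\Lambda$. By irreducibility, $Y=\cP$.

For the second assertion, take a positive dimensional component of the Zariski closure, and a torsion point in its smooth locus. The tangent space there is invariant under a subgroup of finite index in $\Gamma$, so it is all of $H^1(F,\CC)$.
\end{proof}

\subsection{Monodromy}
We regard $E_6$ as the stabilizer in $\GL_{27}$ of the Cartan cubic form. Its normalizer is $\CC^*\cdot E_6$. Let $\overline E$ be its image in $G=\PGL_{27}$. This is a simple group with trivial centralizer in $G$. As a representation of $\overline E$,
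\begin{equation}\label{eq:650}
\mathfrak{sl}_{27}=\fe\oplus\mathfrak m,
\end{equation}
where $\mathfrak m$ is irreducible of dimension $650$.

Call a torsion character $\chi\neq1$, or its leaf, \emph{good} if the projective monodromy group of $V_\chi$ has Zariski closure conjugate to $\overline E$. We use the main result of \cite{KLM} in the following form.

\begin{thm}[Kr\"amer--Litt--Maculan]\label{thm:klm}
Infinitely many torsion characters are good.
\end{thm}

Let $I$ be the kernel of $\pi_1(S)\to\Gamma$. It acts on $V_\chi$ for every $\chi\neq1$, and these representations form an algebraic family over $\TT\setminus\{1\}$.

\begin{lem}\label{lem:I}
\begin{enumerate}[(i)]
\item If $\chi$ is good, then the image of $I$ is Zariski dense in $\overline E$.
\item For every $g\in I$ there is a Laurent polynomial $P_g$ on $\TT$, with integer coefficients, such that $P_g(1)=27$ and $P_g(\chi)=\tr(g\mid V_\chi)$ for all $\chi\neq1$.
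\end{enumerate}
\end{lem}

\begin{proof}
(i) The Zariski closure of the image is normal in $\overline E$. If it were trivial, a subgroup of finite index in $\Sp_{10}(\ZZ)$ would have a Zariski dense representation in $\overline E$. This is impossible: every complex representation of such a group agrees on a subgroup of finite index with an algebraic representation of $\Sp_{10}$ \cite[Section 16]{BMS}.

(ii) Represent $g$ by a self-map of $F$ fixing the base point, and lift it to the universal abelian cover. The lift commutes with the deck group. The alternating sum of its traces on the cellular chain modules is an element of $\ZZ[H_1(F,\ZZ)]$. This gives a Laurent polynomial whose value at $\chi$ is $\sum(-1)^i\tr(g\mid H^i(F,\chi))$. For $\chi\neq1$ only $H^2$ contributes. The element $g$ acts trivially on $H^1(F,\CC)$, hence on $H^2=\Lambda^2H^1$ and on $H^3$. So $P_g(1)=e(F)=27$.
\end{proof}

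\begin{lem}\label{lem:good}
All but finitely many torsion characters are good.
\end{lem}

\begin{proof}
By Jordan's theorem there is an $m$ such that the $m$th powers in any finite subgroup of $\GL_{27}$ commute. Let $I'$ be the commutator subgroup of $I$, and let $I''$ be the subgroup generated by the $m$th powers in $I'$. Let $\Sigma$ be the set of $\chi\neq1$ for which $I'$ fixes a Cartan cubic on $V_\chi$ and $I''$ acts irreducibly on the Lie algebra of its stabilizer. The set $\Sigma$ is constructible and $\Gamma$-invariant. By Lemma \ref{lem:I}(i) it contains every good character. Theorem \ref{thm:klm} and Lemma \ref{lem:dense} show first that $\Sigma$ is dense, and then that its complement contains only finitely many torsion points.

Let $\chi\in\Sigma$ be torsion. The Zariski closure of the image of $I'$ is a subgroup of $E_6$ acting irreducibly on $\fe$, so it is finite or equal to $E_6$. It is not finite, since $I''$ would then have abelian image. The monodromy group normalizes it, and therefore lies in $\CC^*\cdot E_6$.
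\end{proof}

Let $\Fl$ be the variety of flags of type $(6,21)$ in $\CC^{27}$. It has dimension $216$. A torsion leaf $\Lambda$ other than the zero section has a period map $\Phi\colon\widetilde\Lambda\to\Fl$ on its universal cover.

\begin{lem}\label{lem:legendrian}
Let $\Lambda$ be a good leaf whose period map $\Phi$ is generically an immersion.
\begin{enumerate}[(i)]
\item The map $\Phi$ takes values in the adjoint variety of $E_6$, and it is Legendrian where it is an immersion.
\item No nonzero element of $\mathfrak{sl}_{27}$, viewed as a vector field on $\Fl$, is tangent to $\Phi$ on a nonempty open subset of $\widetilde\Lambda$.
\item An element of $G$ which fixes the image of a nonempty open subset of $\widetilde\Lambda$ pointwise is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
The summands in \eqref{eq:650} are isotypic local subsystems, so they are subvariations of Hodge structure \cite{De}. Hence the operator with eigenvalues $1,0,-1$ on the Hodge components of $V_\chi$ normalizes $\fe$, and so does each value of the Higgs field. Having trace zero, these operators lie in $\fe$.

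Choose simple roots $\alpha_i$, numbered as in Bourbaki, which are nonnegative on the grading operator. Their values on it are integers. The highest and lowest weights of $V_\chi$ differ by
\[
2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6,
\]
and this difference has value $2$. So one of $\alpha_1,\alpha_2,\alpha_6$ has value $1$, and the other simple roots have value $0$. The roots $\alpha_1$ and $\alpha_6$ would give eigenspaces of dimensions $1,16,10$. Thus the grading is the contact grading attached to $\alpha_2$, with pieces of dimensions $1,20,36,20,1$ in $\fe$. It follows that $\Phi$ takes values in the adjoint variety, of dimension $21$, and is tangent to its contact distribution. As $\dim\Lambda=10$, this proves (i).

By analytic continuation, a vector field tangent to $\Phi$ on an open set is tangent to it wherever $\Phi$ is an immersion. The elements of $\mathfrak{sl}_{27}$ with this property form a subspace invariant under monodromy, hence under $\overline E$. If nonzero, it contains $\fe$ or $\mathfrak m$. At a point of the image of $\Phi$, these summands span subspaces of the tangent space of $\Fl$ of dimensions $21$ and $216-21$. Both exceed $10$, which proves (ii).

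A matrix representing an element as in (iii) preserves all the flags in question. Its trace-free part therefore defines a vector field vanishing at these flags, and is zero by (ii).
\end{proof}

\section{Moduli of Germs of Period Maps}\label{sec:germs}

Let $\cP^*\subset\cP$ be the open subset where $L$ is nontrivial and the conclusions of Proposition \ref{prop:local} and Lemma \ref{lem:mu} hold. It is nonempty. Let $\cB\to\cP^*$ be the $G$-bundle of projective frames of $\cV$. A frame at $x$ extends to a flat frame on the germ of the leaf through $x$. It gives an immersion of this germ into $\Fl$, and hence a germ of a $10$-dimensional submanifold of $\Fl$.

For $x,y\in\cP^*$, write $x\sim y$ if their germs of submanifolds lie in the same $G$-orbit. Equivalently, there is a biholomorphic map $\varphi$ between the germs of the leaves at $x$ and $y$ which is covered by a flat filtered isomorphism of $\cV$. In that case
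\begin{equation}\label{eq:propagate}
z\sim\varphi(z)\quad\text{for all $z$ near $x$ on its leaf.}
\end{equation}

\begin{lem}\label{lem:quotient}
There are a dense Zariski open subset $U\subset\cP^*$ and a smooth surjective morphism $q\colon U\to Q$ to a smooth variety such that, for $x,y\in U$, we have $x\sim y$ if and only if $q(x)=q(y)$.
\end{lem}

\begin{proof}
Let $\mathrm{Jet}_k$ be the variety of $k$-jets of $10$-dimensional submanifolds of $\Fl$. Taking jets gives a $G$-equivariant map $j_k\colon\cB\to\mathrm{Jet}_k$. This map is algebraic. Indeed, local \'etale coordinates on $S$ give commuting algebraic vector fields spanning $\cF$. The Taylor coefficients of the period map are then polynomials in the entries of the frame, of the connection matrices, and of their derivatives along these vector fields.

The sets $\{(b,b'):j_k(b)=j_k(b')\}$ form a decreasing sequence of Zariski closed subsets of $\cB\times\cB$. Fix $k$ at which the sequence has stabilized. Two frames with the same image under $j_k$ then give the same formal germ, and hence the same analytic germ.

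By Rosenlicht's theorem \cite{Ro}, a dense invariant open subset of the closure of $j_k(\cB)$ has a geometric quotient by $G$. The resulting invariant morphism on an open subset of $\cB$ descends to the required map $q$. Generic smoothness gives the remaining properties after shrinking.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:etale}]
Take $q$ as in Lemma \ref{lem:quotient}, and shrink $U$ so that $dq|_{\cF}$ has constant rank $r$. Call a torsion leaf \emph{admissible} if it is good and meets $U$. By Lemmas \ref{lem:dense} and \ref{lem:good}, all but finitely many torsion leaves are admissible. Lemma \ref{lem:legendrian} applies to each of them.

\emph{Step 1: we have $r=10$.} Let $x\in U$ lie on an admissible leaf. Its period map $\Phi$ embeds a neighborhood of $x$ in the leaf as a closed submanifold $N$ of an open set $O\subset\Fl$. Consider the set of $g\in G$ with $g\Phi(x)\in O$ which map the germ $(N,\Phi(x))$ into $N$. It is an analytic subset of $\{g:g\Phi(x)\in O\}$, being defined by the vanishing of Taylor coefficients.

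If $r<10$, uncountably many points of the leaf near $x$ are equivalent to $x$, so this analytic set is uncountable. It then contains a holomorphic curve $g_t$ with $\dot g_0\neq0$. The nonzero element $g_0^{-1}\dot g_0\in\mathfrak{sl}_{27}$ is tangent to $N$ near $\Phi(x)$, contradicting Lemma \ref{lem:legendrian}(ii).

\emph{Step 2: the foliation descends, and $\dim Q$ is $10$ or $20$.} If $q(x)=q(y)$, then \eqref{eq:propagate} gives $q\circ\varphi=q$ near $x$ on its leaf. So $dq(\cF_x)=dq(\cF_y)$, and $\cF$ descends to a distribution $\cG$ of rank $10$ on $Q$. It is integrable, because the images of small pieces of leaves are integral manifolds.

Thus $q^{-1}\cG$ is a foliation of $U$ containing $\cF$. The subbundle $q^{-1}\cG/\cF$ of the normal bundle of $\cF$ is therefore parallel for the Bott connection. For an admissible leaf $\Lambda$ it gives a local subsystem of $\HH|_{\Lambda\cap U}$, which is zero or everything. In the first case $q$ is \'etale and $\cF=q^{-1}\cG$, as required. In the second case $\dim Q=10$. We assume from now on that $\dim Q=10$, and derive a contradiction.

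\emph{Step 3: the projective monodromy groups are defined over one number field.} Fix an admissible leaf $\Lambda_0$. Its projective monodromy group lies in $G(k_0)$, where $k_0$ is the field generated by the values of its character. Let $\Lambda$ be any admissible leaf. By Step 1, both $\Lambda_0\cap U$ and $\Lambda\cap U$ are \'etale over $Q$. Let $Z$ be a connected component of their fiber product.

At a point $(x,y)\in Z$ we have $x\sim y$, and by \eqref{eq:propagate} the graph of $\varphi$ is a neighborhood of $(x,y)$ in $Z$. So the two projective local systems on $Z$ are locally isomorphic, compatibly with their filtrations. By Lemma \ref{lem:legendrian}(iii) these local isomorphisms are unique, and they glue.

The image of $\pi_1(Z)$ has finite index in $\pi_1(\Lambda)$. Hence, in a suitable frame, the projective monodromy group $\Delta$ of $\Lambda$ has a normal subgroup $\Delta'$ of finite index contained in $G(k_0)$. For $\gamma\in\Delta$ and $\sigma\in\Aut(\CC/k_0)$, the element $\gamma^{-1}\sigma(\gamma)$ centralizes $\Delta'$. The Zariski closure of $\Delta'$ is conjugate to $\overline E$, so $\sigma(\gamma)=\gamma$. We conclude that $\Delta\subset G(k_0)$.

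\emph{Step 4: contradiction.} Fix $g\in I$ and put $D=P_gP_{g^{-1}}$, with notation as in Lemma \ref{lem:I}. For $\chi\neq1$, the number $D(\chi)$ is the trace of $g$ on $\End(V_\chi)$. By Step 3 it lies in $k_0$ for all but finitely many torsion characters $\chi$. It is an algebraic integer, and all its conjugates are bounded by the sum of the absolute values of the coefficients of $D$. The field $k_0$ contains only finitely many such numbers. So $D$ takes finitely many values on a Zariski dense subset of $\TT$. It is therefore constant, equal to $D(1)=27^2$.

Applying this to all powers of $g$, we see that every element of $I$ acts unipotently on $\End(V_\chi)$. For good $\chi$ this contradicts Lemma \ref{lem:I}(i).
\end{proof}

\section{The Torelli Theorems}\label{sec:torelli}

Keep the open set $U$ from Section \ref{sec:germs}, and choose $n_0>1$ so that every torsion leaf of order at least $n_0$ is admissible. Part (i) of Theorem \ref{thm:main} then follows from Lemma \ref{lem:legendrian}(i) and analytic continuation.

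\begin{prop}\label{prop:recover}
Let $x,y\in U$ be torsion points, corresponding to pairs $(X,\chi)$ and $(X',\chi')$. If $x\sim y$, then $(X,\chi)\cong(X',\chi')$.
\end{prop}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be the leaves through $x$ and $y$. By Proposition \ref{prop:etale}, the projections $p_1,p_2$ from $U\times_QU$ to $U$ are \'etale, and $p_1^{-1}\cF=p_2^{-1}\cF$. Let $Z$ be the connected component of $p_1^{-1}(\Lambda\cap U)$ through $(x,y)$. It is a smooth algebraic variety and a leaf of the common foliation. Hence $p_2(Z)\subset\Lambda'$. We obtain two \'etale maps $s_1,s_2\colon Z\to S$.

Computing the Bott connection on the normal bundle of $Z$ through each projection gives an isomorphism of complex local systems
\[
s_1^*\HH\cong s_2^*\HH.
\]
They are irreducible, so the homomorphisms between them form a space of dimension $1$. By the theorem of the fixed part, this space underlies a rational Hodge structure of weight $0$. It is therefore of type $(0,0)$, and our isomorphism respects the Hodge filtrations. By irreducibility it also respects the symplectic forms up to a scalar.

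Consequently, at each point of $Z$ the isomorphism identifies the two subspaces \eqref{eq:apolar}, and hence their annihilators $J_2$. Smooth cubics with the same Jacobian ideal are projectively equivalent \cite[Proposition 1.1]{Do}. So $s_1$ and $s_2$ induce the same map $Z\to M^\circ$, and the two families of cubics on $Z$ are isomorphic.

Identify these families, so that $\chi$ and $\chi'$ are characters on the same Fano surface. By \eqref{eq:propagate}, $Z$ is the graph of $\varphi$ near $(x,y)$. The flat filtered isomorphism covering $\varphi$ therefore identifies the Higgs fields of $\chi$ and $\chi'$ in each direction $v\in T$. Since $x,y\in\cP^*$, Proposition \ref{prop:character} shows that the two characters define the same line bundle. Both are unitary, so they are equal.
\end{proof}

Given two families of pairs $(X,\chi)$ over the same base, the space of isomorphisms between their fibers is finite and unramified over that base. Indeed, the moduli stack of smooth cubic threefolds is a separated Deligne--Mumford stack, and compatibility with the characters is an open and closed condition. Compare the slices in \cite[Section 2]{Zh}.

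\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Consider the space of isomorphisms between the pairs at $b$ and at $\varphi(b)$. After shrinking $B$ to a small ball, it is a disjoint union of finitely many closed analytic subspaces of $B$.

On a nonempty open subset of $B$, the two families can be induced from $S$. They then define open embeddings $b\mapsto x(b)$ and $b\mapsto y(b)$ into admissible leaves. After shrinking this subset, both points lie in $U$. The map $u$ shows that $x(b)\sim y(b)$, so the two pairs are isomorphic by Proposition \ref{prop:recover}.

Thus one of the closed analytic subspaces has nonempty interior, and equals $B$. This gives an isomorphism of families over $\varphi$ which respects the characters. Let $\alpha$ be its restriction to the central fiber. By Lemma \ref{lem:legendrian}(iii), the map induced by $\alpha$ agrees with $u$ up to a scalar. Two isomorphisms inducing $\varphi$ differ by an automorphism of $X$ which extends to every nearby cubic. Such an automorphism is trivial, so $\alpha$ is unique.
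\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Cover the moduli of pairs by countably many contractible deformation spaces. Take two of them, $B$ and $B'$, and a $\QQ(\zeta_n)$-linear isomorphism $u$ between the corresponding cohomology groups. The points of $B\times B'$ at which $u$ is a Hodge isomorphism form an analytic subset. In total there are countably many irreducible components of such subsets. By \cite{CDK}, those which are nowhere submersive over $B$ project into proper algebraic subvarieties of the moduli space. We take $X$ outside all these subvarieties.

The given Hodge isomorphism then defines a point of a component $Y$ which is generically submersive over $B$. On $Y$ the period maps satisfy
\[
u\circ\Phi\circ\mathrm{pr}_1=\Phi'\circ\mathrm{pr}_2.
\]
The left side has generic rank $10$, so $\mathrm{pr}_2$ is generically submersive too. Since $\Phi$ and $\Phi'$ are generically immersions, $Y$ is the graph of a local biholomorphism near a general point. By (ii), the two pairs are isomorphic at such a point. The locus where they are isomorphic is closed, so it contains all of $Y$.
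\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:birational}]
The lattices form a polarized integral variation of Hodge structure over the variety of triples consisting of a smooth cubic form, a line on the cubic, and a character of order $n$. Isomorphisms between two such lattices are integral Hodge classes of bounded norm. By \cite{CDK}, the pairs of triples with isomorphic lattices form a constructible set. So do those for which, in addition, $(X,\chi)\not\cong(X',\chi')$. The set of cubics $X$ occurring in the latter pairs is constructible. By Theorem \ref{thm:main}(iii) it misses the very general cubic, so it is not Zariski dense.
\end{proof}

\section{Orbifold Structures: Eckardt Cubics}\label{sec:orbifold}

\begin{proof}[Proof of Proposition \ref{prop:eckardt}]
Take a smooth cubic with equation
\[
f=x_0^2x_1+h(x_1,x_2,x_3,x_4),
\]
and let $\sigma$ be the involution changing the sign of $x_0$. A line preserved by $\sigma$ either lies in the hyperplane $x_0=0$ or passes through $(1:0:0:0:0)$. So the fixed locus $F^\sigma$ consists of the $27$ lines of the smooth cubic surface $h=0$, and of a copy of the smooth plane cubic $x_1=h=0$. In particular $e(F^\sigma)=27$.

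Let $\Omega$ be the standard homogeneous $4$-form on $\PP^4$. The residues of the forms $x_i\Omega/f^2$ give a basis of $H^{2,1}(X)$. The one with $i=0$ is invariant under $\sigma$, and the others change sign. Hence the identity component $\TT_0$ of the fixed group $\TT^\sigma$ is a torus of dimension $2$. It contains characters of every order.

For $\chi\in\TT_0$, lift $\sigma$ to the local system so that it acts trivially on the fiber at a chosen fixed point. The lift is an involution, and acts by a sign over each component of $F^\sigma$. These signs depend continuously on $\chi$ and equal $1$ at $\chi=1$, so they always equal $1$. For $\chi\neq1$, the Lefschetz fixed point formula now gives
\[
\tr(\sigma\mid V_\chi)=e(F^\sigma)=27=\dim V_\chi.
\]
Thus $\sigma$ acts trivially on $V_\chi$, and on $H(X,\chi)$ when $\chi$ has finite order.

It follows that the period map on the deformation space is invariant under $\sigma$. The action of $\sigma$ on $T$ is nontrivial, since a general cubic threefold has no involution. The differential of the period map vanishes on the $(-1)$-eigenspace.
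\end{proof}

\end{document}
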